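\documentclass[10pt]{amsart}

\usepackage{amssymb, amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\bs{^{\bigstar}}
\def\HR{\hat R}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fn{\mathfrak n}
\def\fp{\mathfrak p}
\def\fq{\mathfrak q}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Tightly closed systems of parameters and equidimensionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The rings in this paper are commutative and Noetherian, of prime characteristic
$p$. Such a ring is {\it F--rational} when its parameter ideals are tightly
closed. For a local ring which is a homomorphic image of a Cohen--Macaulay ring,
M.~Hochster and C.~Huneke proved that it is enough to test one system of
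parameters, provided that the ring is equidimensional,
\cite[Theorem 4.2]{HHbasec}. Hochster asked whether this proviso is needed,
\cite[Question 19]{Ho}: if some system of parameters of a local ring generates a
tightly closed ideal, does it follow that the ring is equidimensional?

\medskip

The closest earlier work is that of A.~K.~Singh, \cite{Si}. Let $R$ be a
non--equidimensional local ring, let $P$ be the intersection of its minimal
primes of largest dimension, and let $Q$ be the intersection of the others. Singh
showed that a system of parameters lying in $P+Q$ never generates a tightly
closed ideal, \cite[Theorem 3.2]{Si}. He also gave a positive answer for the
union of a line with a scheme that is either Cohen--Macaulay or, in the case of
homogeneous parameters, graded and unmixed, \cite[Theorems 3.6 and 3.9]{Si}. Later
criteria for F--rationality in terms of one system of parameters, such as those
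of \cite{CE, MQS}, assume equidimensionality or unmixedness, and we know of no
further progress on the question itself.

\medskip

We show that the answer is negative. Over any field $K$ of characteristic $p$,
the ring
$$
K[[Y_0,\dots,Y_4]]/(Y_0Y_2-Y_1^2,\ Y_0Y_3-Y_1Y_2,\ Y_0Y_4-Y_1Y_3)
$$
is reduced, with components of dimensions three and two, and its system of
parameters $y_2,\ y_3-y_0,\ y_4$ generates a tightly closed ideal. On the other
hand, the answer is positive for every local ring of dimension at most two.

\medskip

For homomorphic images of Cohen--Macaulay rings, a class which includes all
excellent local rings by \cite{Ka}, we determine the extent of the failure. A
list of two or more positive integers with maximum $d$ is the list of dimensions
of the components of a local ring in which a system of parameters generates a
tightly closed ideal if and only if some member of the list lies strictly between
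$1$ and $d$, Theorem \ref{classify}. The necessity of this condition extends
Singh's two theorems on a line to any number of arbitrary curves, with no
Cohen--Macaulay or graded hypothesis on the other components. The Artinian rings
that occur as the quotient by such an ideal in a non--equidimensional ring are
exactly those which are not complete intersections, Theorem \ref{artin}. We also
show that the example above has the least possible dimension, embedding dimension
and colength.

\medskip

Several natural extra hypotheses do not restore a positive answer. There are
F--pure counterexamples, Theorem \ref{artin}, and counterexamples in which every
component is regular, Example \ref{regular}. Finally, Singh's first theorem
excludes all systems of parameters in a high power of the maximal ideal when
$P+Q$ is primary to the maximal ideal. We show in Theorem \ref{deep} that this
fails in general: there is a complete non--equidimensional ring in which every
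power of the maximal ideal contains a system of parameters generating a tightly
closed ideal.

\section{Notation and terminology}

The letter $K$ stands for a field of characteristic $p$, and $q$ for a power of
$p$. The ideal generated by the $q$th powers of the elements of an ideal $I$ is
written $I^{[q]}$. An element $u$ of $R$ belongs to the {\it tight closure} $I^*$
if $cu^q \in I^{[q]}$ for all large $q$, for some $c$ outside every minimal prime
of $R$. A ring is {\it weakly F--regular} if $I^*=I$ for all of its ideals. Lower
case letters denote the images of the corresponding variables.

\medskip

By the {\it dimension} of a prime $P$ we mean $\dim R/P$. If $P$ is a minimal
prime, $I^{*P}$ will denote the preimage in $R$ of the tight closure of $I(R/P)$
in the domain $R/P$. As in \cite{Si}, a prime of a local ring $R$ is {\it
absolutely minimal} if its dimension is $\dim R$, and the {\it NE closure} $I\bs$
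is the intersection of the ideals $I^{*P}$ over the absolutely minimal primes
$P$, see \cite[Proposition 4.4 (5)]{Si}.

\medskip

We write $H_n$ for the space of forms of degree $n$ in $K[s,t]$. The completed
Veronese ring $K[[H_n]]=K[[s^n,s^{n-1}t,\dots,t^n]]$ is a direct summand of
$K[[s,t]]$. For subspaces $V$ and $W$ of an algebra, $VW$ is the span of the
products of their elements.

\medskip

The facts about tight closure that we need are the following.

\begin{thm}\label{known}
\mbox{}

$(1)$\quad For an ideal $I$ of $R$ we have $I^*=\bigcap_P I^{*P}$, where $P$ runs
over the minimal primes. Every element of $I^*$ is integral over $I$.

$(2)$\quad A subring of a regular domain which is a direct summand of it is
weakly F--regular. In particular, power series rings over $K$ and over $K[[H_n]]$
are weakly F--regular.

$(3)$\quad Let $R$ be an equidimensional local ring which is a homomorphic image
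of a Cohen--Macaulay ring, with a system of parameters $x_1,\dots,x_d$. Then
$$
(x_1,\dots,x_k)^*:x_{k+1}=(x_1,\dots,x_k)^* \quad\text{for } 0\le k<d.
$$
If $(x_1,\dots,x_d)$ is tightly closed, then $R$ is F--rational, and is a
Cohen--Macaulay normal domain.
\end{thm}

\begin{proof}
See \cite[Proposition 6.25 and Theorem 5.2]{HHjams} for (1),
\cite[Theorem 4.4 and Proposition 4.12]{HHjams} for (2), and
\cite[Theorems 4.2 and 4.3]{HHbasec} or \cite[\S 10.3]{BH} for (3).
\end{proof}

\section{Main results}

In our examples it is the components of small dimension that make the ideal
tightly closed.

\begin{lem}\label{criterion}
Let $Q_1,\dots,Q_r$ be some of the minimal primes of $R$, and assume that each
$R/Q_i$ is weakly F--regular. If $I=\bigcap_i(I+Q_i)$, then $I$ is tightly
closed. In particular, an ideal containing one of the $Q_i$ is tightly closed.
\end{lem}

\begin{proof}
By Theorem \ref{known} (1), $I^*\subseteq I^{*Q_i}=I+Q_i$ for each $i$.
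\end{proof}

\begin{thm}\label{example}
The ring
$$
R=K[[Y_0,\dots,Y_4]]/(Y_0Y_2-Y_1^2,\ Y_0Y_3-Y_1Y_2,\ Y_0Y_4-Y_1Y_3)
$$
is reduced and has two minimal primes, of dimensions $3$ and $2$. The elements
$y_2,\ y_3-y_0,\ y_4$ are a system of parameters, and the ideal $I$ which they
generate is tightly closed.
\end{thm}

\begin{proof}
Write $R=S/\fa$ with $S=K[[Y_0,\dots,Y_4]]$. Let $P=(Y_0,Y_1)$, and let $Q$ be
generated by the $2\times 2$ minors of
$$
\begin{pmatrix} Y_0&Y_1&Y_2&Y_3\\ Y_1&Y_2&Y_3&Y_4\end{pmatrix}.
$$
Then $S/P$ is regular of dimension three, $S/Q\cong K[[H_4]]$ has dimension two,
and neither of these primes contains the other.

The ideal $\fa$ is generated by the three minors that involve the first column.
The other three generate an ideal $Q'$ with $S/Q'\cong K[[H_3]][[Y_0]]$. As
$Y_0,Y_1$ is a regular sequence on this ring, $P\cap Q'=PQ'$. Cramer's rule,
applied to the first column and any two others, gives $PQ'\subseteq\fa$. Since
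$\fa\subseteq P$, we get
$$
P\cap Q=\fa+(P\cap Q')=\fa,
$$
which proves the first assertion.

Setting $Y_2=Y_4=0$ and $Y_3=Y_0$ in the three equations, we find that
$$
R/I\cong K[[Y_0,Y_1]]/(Y_1^2,\ Y_0^2,\ Y_0Y_1).
$$
Thus $I$ contains the square of the maximal ideal $m$, and its three generators
are a system of parameters. Moreover $QR\subseteq m^2\subseteq I$. Since $S/Q$ is
weakly F--regular, $I$ is tightly closed by Lemma \ref{criterion}.
\end{proof}

We next show that the surface in this example cannot be replaced by curves. The
first of the two lemmas needed is the argument of \cite[Proposition 4.2]{Si},
which in turn follows \cite[Theorem 4.3]{HHbasec}.

\begin{lem}\label{nakayama}
Let $x_1,\dots,x_d$ be a system of parameters of a local ring $R$, and set
$J_k=(x_1,\dots,x_k)$ and $I=J_d$.

$(1)$\quad Let $L_0\subseteq\dots\subseteq L_d$ be ideals with $J_k\subseteq L_k$
for all $k$, and $L_k:x_{k+1}=L_k$ for $k<d$. If $L_d=I$, then $R$ is
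Cohen--Macaulay.

$(2)$\quad If $R$ is a homomorphic image of a Cohen--Macaulay ring and $I\bs=I$,
then $R$ is F--rational.
\end{lem}

\begin{proof}
(1)\quad If $L_{k+1}=J_{k+1}$, then $L_k\subseteq J_k+x_{k+1}R$, and the
condition on the colon gives $L_k=J_k+x_{k+1}L_k$. So $L_k=J_k$ by Nakayama's
lemma. By descending induction this holds for all $k$, and hence $x_1,\dots,x_d$
is a regular sequence.

(2)\quad Theorem \ref{known} (3), applied modulo each absolutely minimal prime,
shows that we may take $L_k=J_k\bs$ in (1). Thus $R$ is Cohen--Macaulay, and so
equidimensional. Now $I^*=I\bs=I$, and Theorem \ref{known} (3) applies to $R$.
\end{proof}

The first assertion of the next lemma is a variant of an observation of S.~Goto
and H.~Sakurai on the ideal $I:m$, see \cite[\S 2]{GS}. It allows us to carry
information from one component to the others.

\begin{lem}\label{socle}
Let $I$ be generated by a system of parameters of a local ring $(R,m)$. Let
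$u\in R$ satisfy $mu\subseteq I$, and assume that the image of $u$ in $R/P$ is
integral over $I(R/P)$ for some absolutely minimal prime $P$. Then
$mu\subseteq mI$. Furthermore, for each ideal $Q$ with $\dim R/Q=1$ there is an
integer $N$ such that
$$
m^Nu^q\subseteq I^{[q]}+Q \quad\text{for all } q.
$$
\end{lem}

\begin{proof}
Let $I=(x_1,\dots,x_d)$ and $A=R/P$. In $A$ there is an equation
$u^n+b_1u^{n-1}+\dots+b_n=0$ with $b_j\in I^jA$. Given $a\in m$, write
$au=\sum r_ix_i$. Multiplying the equation by $a^n$, we obtain in $A$
$$
\Bigl(\sum_i r_ix_i\Bigr)^n=-\sum_{j=1}^n a^jb_j(au)^{n-j}\in mI^nA.
$$
The $x_i$ are a system of parameters of $A$, and so are analytically independent
there. Hence $(\sum \overline r_iX_i)^n=0$ in the polynomial ring
$(R/m)[X_1,\dots,X_d]$, and every $r_i$ is in $m$. This proves that
$mu\subseteq mI$. By induction, $mu^j\subseteq mI^j$ for all $j$.

Let $B=R/Q$. We claim that there is an integer $r$ with
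$I^{q+r}B\subseteq I^{[q]}B$ for all $q$. This may be checked after the
faithfully flat extension $B\to B[X]_{mB[X]}$, so we may assume that the residue
field is infinite. As $B$ has dimension one, there are then $y\in IB$ and $r$
with $I^{r+1}B=yI^rB$. Consequently $I^{q+r}B=y^qI^rB\subseteq I^{[q]}B$, as
claimed. It follows that $mI^ru^q\subseteq I^{[q]}+Q$, and we choose $N$ with
$m^N\subseteq mI^r$.
\end{proof}

A local ring of dimension at most one is always equidimensional, so part (2)
below answers Hochster's question for all local rings of dimension at most two.

\begin{thm}\label{positive}
Let $(R,m)$ be a local ring in which a system of parameters generates a tightly
closed ideal $I$.

$(1)$\quad If $R$ is a homomorphic image of a Cohen--Macaulay ring, and each
minimal prime is absolutely minimal or has dimension one, then $R$ is
F--rational.

$(2)$\quad If $\dim R=2$, then, with no further hypothesis, $R$ is
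Cohen--Macaulay, and hence equidimensional.
\end{thm}

\begin{proof}
(1)\quad By Lemma \ref{nakayama} it suffices to prove that $I\bs=I$. If this
fails, we may choose $u\in I\bs\setminus I$ with $mu\subseteq I$, since $R/I$ has
finite length. By Theorem \ref{known} (1), $u$ satisfies the hypotheses of Lemma
\ref{socle}. A minimal prime $Q$ of dimension one contains no power of $m$, so
the lemma gives $u\in I^{*Q}$. Thus $u\in I^{*P}$ for every minimal prime $P$,
and $u\in I^*=I$, a contradiction.

\medskip

(2)\quad Let $I=(x_1,x_2)$, and suppose that $R$ is not Cohen--Macaulay. Using
this assumption alone, we shall find $u\notin I$ and $M$ with
$m^Mu^q\subseteq I^{[q]}$ for all large $q$. As $m^M$ has an element outside
every minimal prime, this contradicts $I=I^*$. It is enough to find such an
element in $\HR$: we may replace it by an element of $R$ congruent to it modulo
$I\HR$, and then use faithful flatness. So assume that $R$ is complete, with
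coefficient field $K$.

Let $P$ and $Q$ be the intersections of the minimal primes of dimension two and
one respectively, where $Q=R$ if there are none of the latter. The ring $A=R/P$
is finite and torsion free over the regular ring $T=K[[x_1,x_2]]$. The subring
$A'=A_{x_1}\cap A_{x_2}$ of its total quotient ring is the reflexive hull of $A$
as a $T$--module. Since $T$ is regular of dimension two, $A'$ is finite and free
over $T$, and $A'/A$ has finite length.

Let $L_k$ be the preimage in $R$ of $(x_1,\dots,x_k)A'$. Lemma \ref{nakayama} (1)
shows that $L_2\neq I$, so there is $u\in L_2\setminus I$ with $mu\subseteq I$.
The image of $u$ lies in $IA'\cap A$, and so is integral over $IA$. Also the
image of $u^q$ lies in $I^{[q]}A'$, and a power of $m$ multiplies $A'$ into $A$.
Together with Lemma \ref{socle}, this gives an integer $N\ge1$ such that
$$
m^Nu^q\subseteq (I^{[q]}+P)\cap(I^{[q]}+Q)\quad\text{for all } q.
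$$
The ideal $\mathfrak c=m^N(P+Q)$ is $m$--primary, and
$\mathfrak cu^q\subseteq I^{[q]}+PQ$. As $PQ$ is nilpotent, $(PQ)^{[q_0]}=0$ for
some $q_0$. Hence $\mathfrak c^{[q_0]}u^{qq_0}\subseteq I^{[qq_0]}$ for all $q$,
as required.
\end{proof}

We now show that Theorem \ref{positive} (1) is the only restriction on the
dimensions of the components. The construction uses a rational normal curve of
high degree.

\begin{lem}\label{forms}
Let $c\ge 4$ and $n=3(c+1)$. There are subspaces $U$ and $W$ of $H_n$ such that
$$
\dim U=3,\qquad \dim H_n/W=c,\qquad U\cap W=0,\qquad UW=H_{2n}.
$$
\end{lem}

\begin{proof}
Set $s=1$ and $y=t^{c+1}$. Then $H_n$ has a basis consisting of $1,y,y^2,y^3$ and
the $t^iy^j$ with $1\le i\le c$ and $0\le j\le 2$. Similarly $H_{2n}$ has a basis
consisting of $1,y,\dots,y^6$ and the $t^iy^j$ with $1\le i\le c$ and
$0\le j\le5$. Let $U$ be spanned by $1,y,y^3$, and let $W$ be spanned by
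$$
t^i(1+y),\quad t^iy^2\quad(1\le i\le c),\qquad y^j+t^{j+1}\quad(0\le j\le3).
$$
The classes of $t,\dots,t^c$ are a basis of $H_n/W$, and $1,y,y^3$ are congruent
to $-t,-t^2,-t^4$. This gives the first three conditions.

The products of $1,y,y^3$ with $1+y$ and $y^2$ are
$$
1+y,\quad y+y^2,\quad y^3+y^4,\quad y^2,\quad y^3,\quad y^5,
$$
and these have the same span as $1,y,\dots,y^5$. Hence $UW$ contains $t^iy^j$ for
$1\le i\le c$ and $0\le j\le5$. For $0\le j\le 3$ it therefore contains
$t^{j+1}U$, and so also $y^jU$. This accounts for $1,y,\dots,y^6$.
\end{proof}

\begin{thm}\label{classify}
Let $d_0,\dots,d_r$ be positive integers, where $r\ge1$, and let $d$ be the
largest of them. The following are equivalent.

$(1)$\quad There is a local ring $R$, a homomorphic image of a Cohen--Macaulay
ring, which has exactly $r+1$ minimal primes, of dimensions $d_0,\dots,d_r$, and
in which a system of parameters generates a tightly closed ideal.

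$(2)$\quad We have $1<d_i<d$ for some $i$.

When $(2)$ holds, $R$ may be chosen complete and reduced, with any prescribed
coefficient field $K$, and with all components but one regular.
\end{thm}

\begin{proof}
If (1) holds and (2) does not, then $R$ is F--rational by Theorem \ref{positive}.
It is then a domain, contrary to $r\ge 1$.

\medskip

Assume (2), and renumber so that $1<d_0<d$. Set $k=d_0-2\ge0$ and
$\delta=d-k\ge3$. Take $n$, $U$ and $W$ as in Lemma \ref{forms} with
$c=r\delta+1$, and enlarge $U$ to a subspace $V\subseteq H_n$ of dimension
$\delta$ with $V\cap W=0$. Since $c\ge r\delta$, the diagonal embedding
$V\to V^{\oplus r}$ extends to a surjection
$$
(\pi_1,\dots,\pi_r):H_n\longrightarrow V^{\oplus r}
$$
which vanishes on $W$. Let $G=\Sym(H_n)$, a polynomial ring with $G_1=H_n$. Let
$Q$ be the kernel of the natural map $G\to\bigoplus_jH_{jn}$, and let $P_i$ be
the kernel of the map $G\to\Sym(V)$ induced by $\pi_i$. Note that $Q$ contains no
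nonzero linear form.

Consider the resulting map
$$
G_2\longrightarrow H_{2n}\oplus(\Sym^2V)^{\oplus r}.
$$
It takes the subspace $VW$ of $G_2$ onto $H_{2n}\oplus0$. The larger subspace
$VG_1$ maps onto the second summand, because each $\pi_i$ is the identity on $V$
and $(\pi_1,\dots,\pi_r)$ is surjective. Hence $VG_1$ maps onto the whole direct
sum, and
\begin{equation}\label{quadrics}
G_2=VG_1+(Q\cap P_1\cap\dots\cap P_r)_2.
\end{equation}

The zero set of $P_i$ is a linear subspace $E_i$ of the dual space of $H_n$, of
dimension $\delta$. The surjectivity of $(\pi_1,\dots,\pi_r)$ gives
$E_i\cap E_j=0$ for $i\ne j$. Since $G_2\subseteq Q+WG\subseteq Q+P_i$, no
nonzero vector of $E_i$ is a zero of $Q$.

Let $(S,\fn)$ be the completion of $G[Z_1,\dots,Z_k]$ at its homogeneous maximal
ideal. The space $E_i\times K^k$ has dimension $d$. For $1\le i\le r$, choose a
subspace of it of dimension $d_i$ which contains a nonzero vector of
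$E_i\times0$, and let $P_i'\supseteq P_iS$ be the prime of $S$ generated by the
linear forms vanishing on this subspace. Evaluation at the chosen vector shows
that $P_i'$ contains neither $QS$ nor any $P_j'$ with $j\neq i$. Also
$P_i'\not\subseteq QS$, since $W\subseteq P_i'$ and $QS\subseteq\fn^2$. The
quotient $S/QS\cong K[[H_n]][[Z_1,\dots,Z_k]]$ is a weakly F--regular domain of
dimension $d_0$. Thus
$$
R=S/(QS\cap P_1'\cap\dots\cap P_r')
$$
has exactly $r+1$ minimal primes, with the required dimensions.

Let $I\subseteq R$ be generated by a basis of $V$ and by $z_1,\dots,z_k$. These
are $d$ elements, and (\ref{quadrics}) shows that $\fn^2R\subseteq I$. So they
are a system of parameters, and $I$ contains $QR$. By Lemma \ref{criterion}, $I$
is tightly closed.
\end{proof}

The rings constructed so far have one singular component. This too can be
avoided.

\begin{ex}\label{regular}
In $K[[Y,Z]]$ consider the linearly independent cubics
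$$
g_1=Y^3,\quad g_2=Z^3,\quad g_3=Y^2Z,\quad g_4=Y^3+YZ^2+Z^3.
$$
The ideals $\fa_1=(g_1,g_2)$ and $\fa_2=(g_3,g_4)$ are primary to $(Y,Z)$. In
$S=K[[Y,Z,X_1,\dots,X_4]]$ let $P=(Y,Z)$,
$$
Q_1=(X_1-g_1,X_2-g_2,X_3,X_4),\qquad Q_2=(X_1,X_2,X_3-g_3,X_4-g_4).
$$
The ring $R=S/(P\cap Q_1\cap Q_2)$ has three components, all regular, of
dimensions $4$, $2$ and $2$. Let $I=(x_1,\dots,x_4)$.

Given $h\in\fa_1\cap\fa_2$, write $h=a_1g_1+a_2g_2=a_3g_3+a_4g_4$ in $K[[Y,Z]]$.
Comparing the terms of degree three, we see that every $a_i$ is in $(Y,Z)$. Hence
$h-\sum a_iX_i\in P\cap Q_1\cap Q_2$, and the image of $h$ lies in $I$. Therefore
$$
(I+Q_1R)\cap(I+Q_2R)=I+(\fa_1\cap\fa_2)R=I.
$$
It follows that $x_1,\dots,x_4$ is a system of parameters, and $I$ is tightly
closed by Lemma \ref{criterion}.
\end{ex}

In Theorem \ref{positive} (1), the assumption that $R$ is a homomorphic image of
a Cohen--Macaulay ring cannot be dropped. The example uses a large generic formal
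fiber to make tight closure small, a device used by S.~Loepp and C.~Rotthaus in
\cite{LR}.

\begin{ex}\label{nonexcellent}
We need a special case of the main theorem of \cite{CL}: if $T$ is a complete
local ring containing a field, and $\fq$ is a nonmaximal prime containing all
associated primes of $T$, then $T$ is the completion of a local domain $A$ with
$A\cap\fq=0$. Let $K$ be perfect, let
$$
T_0=K[[X_1,X_2,Y_1,Y_2]]/(X_1,X_2)\cap(Y_1,Y_2),
$$
and choose such a domain $A$ for $T=T_0[[w]]$ and $\fq=(x_1,x_2,y_1,y_2)T$. Map
$T$ onto $C=K[[z]]/(z^2)$ by sending $x_2,y_1$ to $z$ and $x_1,y_2,w$ to zero.
Then $A\to C$ is also surjective, and the fiber product $R=A\times_CK[[z]]$ is a
Noetherian local ring with two minimal primes, of dimensions $3$ and $1$. Its
completion is $\HR=T\times_CK[[z]]$.

Lift $x_1,x_2,y_1,y_2,w$ to $\HR$ by giving them second coordinates $0,z,z,0,0$,
and let $J=(x_1-y_1,x_2-y_2,w)\HR$. The kernel of $\HR\to T$ is generated by
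$$
(0,z^2)=x_2y_1-x_1y_2=y_1(x_2-y_2)-y_2(x_1-y_1)\in J.
$$
So $\HR/J=T/JT$ has finite length. The ideal $I=J\cap R$ satisfies $I\HR=J$, and
hence is generated by a system of parameters. It contains the kernel of $R\to A$,
so it is tightly closed if $IA$ is.

Let $u\in A$ and $0\ne c\in A$ satisfy $cu^q\in I^{[q]}A$ for large $q$. Write
$u=\sum u_jw^j$ and $c=\sum c_jw^j$ with coefficients in $T_0$, and set
$I_0=(x_1-y_1,x_2-y_2)T_0$. Since $c\notin\fq$, some $c_j$ is a unit. For large
$q>j$, the coefficient of $w^j$ in $cu^q\in(I_0^{[q]},w^q)T$ is $c_ju_0^q$, so
$u_0^q\in I_0^{[q]}$. The ring $T_0$ is defined by squarefree monomials and so is
F--pure. Hence $u_0\in I_0$, and $u\in IT\cap A=IA$. Thus $I$ is tightly closed.
\end{ex}

\section{Artinian quotients}

In Theorem \ref{example}, $R/I$ is the smallest Artinian local $K$--algebra which
is not a complete intersection. We now determine which rings can take its place.
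The following results will be used.

\begin{thm}\label{known2}
\mbox{}

$(1)$\quad A regular local ring of characteristic $p$ is a direct summand of
every module-finite extension ring.

$(2)$\quad If an Artinian local ring is not a complete intersection, then the
zeroth Fitting ideal of its maximal ideal is zero.

$(3)$\quad Let $X$ and $Z$ be matrices of indeterminates of sizes $h\times n$ and
$n\times 1$, and let $S=K[[X,Z]]$. Write $(XZ)$ for the ideal of entries of $XZ$,
and $I_n(X)$ for the ideal of $n\times n$ minors of $X$. Then $S/(XZ)$ is
F--pure, and $S/((XZ)+I_n(X))$ is a weakly F--regular domain.
\end{thm}

\begin{proof}
(1) is the direct summand theorem of \cite{Hocon}, and (2) is due to H.~Wiebe,
\cite{Wi}; see also \cite[\S 2.3]{BH}. The rings in (3) define varieties of
complexes. Over an F--finite field, the corresponding graded rings are F--pure
and strongly F--regular respectively; see \cite{PTW}, where this is proved and is
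attributed to earlier work of Kinser--Rajchgot and of L\H{o}rincz. Both
properties pass to the completion at the homogeneous maximal ideal. For arbitrary
$K$, the assertions descend along the faithfully flat map
$K[[X,Z]]\to\overline K[[X,Z]]$.
\end{proof}

The use of the direct summand theorem in part (1) below follows an idea of
J.~R.~Strooker and J.~St\"uckrad, \cite{SS}.

\begin{thm}\label{artin}
Let $\Lambda$ be an Artinian local ring of characteristic $p$.

$(1)$\quad Suppose that $\Lambda$ is a complete intersection. Let $R$ be a local
ring which is a homomorphic image of a Cohen--Macaulay ring, and let $I$ be a
tightly closed ideal generated by a system of parameters, with
$R/I\cong\Lambda$. Then $R$ is F--rational.

$(2)$\quad Suppose that $\Lambda$ is not a complete intersection. Then there are
a complete, F--pure, non--equidimensional local ring $R$ with two minimal primes,
and a tightly closed ideal $I$ generated by a system of parameters, such that
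$R/I\cong\Lambda$.
\end{thm}

\begin{proof}
(1)\quad Since $R/I$ is Gorenstein, the ideal $I$ is irreducible. By Theorem
\ref{known} (1), $I=I^{*Q}$ for a single minimal prime $Q$, and in particular
$Q\subseteq I$. If $Q$ is absolutely minimal, then $I\bs=I$, and we are done by
Lemma \ref{nakayama}. Suppose it is not. Let $d=\dim R$, and choose an absolutely
minimal prime $P$, an element $a\in P\setminus Q$, and a prime
$\fp\supseteq P\HR$ of $\HR$ of dimension $d$.

Let $K$ be a coefficient field of $\HR$, and let $T=K[[X_1,\dots,X_d]]$ map to
$\HR$ by sending the $X_i$ to generators of $I$. Extend this to a surjection
$T[[Z_1,\dots,Z_n]]\to\HR$. The kernel of the induced map
$K[[Z_1,\dots,Z_n]]\to R/I$ is generated by $n$ elements, and we lift these to
elements $F_1,\dots,F_n$ of the kernel of $T[[Z]]\to\HR$. Then
$X_1,\dots,X_d,F_1,\dots,F_n$ is a system of parameters of $T[[Z]]$. So
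$D=T[[Z]]/(F_1,\dots,F_n)$ is a Gorenstein local ring, finite and free over $T$,
and the surjection $D\to\HR$ induces an isomorphism $D/(X)D\cong\HR/I\HR$.

The map $T\to\HR/\fp$ is finite and injective, and so it splits. Composing a
splitting with $D\to\HR/\fp$, we get $\varphi\in\Hom_T(D,T)$ with $\varphi(1)=1$,
which is killed by the preimage of $\fp$ in $D$. As $\varphi(1)=1$, we have
$\varphi\notin(X)\Hom_T(D,T)$. Under an isomorphism of $D$--modules
$\Hom_T(D,T)\cong D$, the map $\varphi$ thus corresponds to an element whose image
$g\in\HR$ satisfies $g\notin I\HR$ and $\fp g=0$. In particular $ag=0$. By
flatness, $a$ is a nonzerodivisor on $\HR/Q\HR$. Hence
$g\in Q\HR\subseteq I\HR$, a contradiction.

\medskip

(2)\quad Write $\Lambda=K[[Z_1,\dots,Z_n]]/(f_1,\dots,f_h)$ with
$f_i\in(Z)^2$. The hypothesis gives $h>n$. With the notation of Theorem
\ref{known2} (3), let $R=S/(XZ)$, which is F--pure. The primes $P=(Z)$ and
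$Q=(XZ)+I_n(X)$ are incomparable, and $PQ\subseteq(XZ)$ by Cramer's rule. So they
give the two minimal primes of $R$. We have $\dim S/P=hn$. The height of $Q$ may
be computed in $K[X,Z,Z_1^{-1}]$, where its generators and the entries of $XZ$
generate the same ideal, and these $h$ entries eliminate the first column of $X$.
Hence $\dim S/Q=hn+n-h<hn$.

Write $f_i=\sum_j\phi_{ij}Z_j$ with $\phi_{ij}\in(Z)K[[Z]]$, and let $I$ be the
ideal of $R$ generated by the $hn$ elements $x_{ij}-\phi_{ij}$. Then
$R/I\cong\Lambda$, so these elements are a system of parameters. The rows of the
matrix $(\phi_{ij})$ are relations on the generators $z_1,\dots,z_n$ of the
maximal ideal of $\Lambda$. By Theorem \ref{known2} (2), its $n\times n$ minors
vanish in $\Lambda$. This says that $QR\subseteq I$, and so $I$ is tightly closed
by Lemma \ref{criterion}.
\end{proof}

There is also a restriction on the embedding dimension.

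\begin{prop}\label{codim}
Let $R$ be a local ring of dimension $d$ and embedding dimension at most $d+1$,
which is a homomorphic image of a Cohen--Macaulay ring. If a system of parameters
generates a tightly closed ideal $I$, then $R$ is F--rational.
\end{prop}

\begin{proof}
Write $\HR=S/f\fb$, where $(S,\fn)$ is regular of dimension $d+1$,
$0\neq f\in\fn$, and $\fb$ is either $S$ or an ideal of height at least two. If
$\fb=S$, then $R$ is Cohen--Macaulay and Theorem \ref{known} (3) applies. Suppose
that $\fb\ne S$, and let $J\subseteq S$ be generated by lifts of the $d$
parameters. Choose $v\notin J+\fb$ with $\fn v\subseteq J+\fb$. Since $J+(f)$ is
generated by a system of parameters of $S$, the element $f$ is a nonzerodivisor
modulo $J$. Hence $fv\notin J+f\fb$, although $fv\in(f)\cap(J+\fb)$.

Let $P$ be a minimal prime of $R$. By \cite[Theorem 2.1.15]{BH}, all associated
primes of $\HR/P\HR$ have dimension $\dim R/P$. They are therefore minimal over
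$P\HR$, and since they contract to $P$, they are minimal primes of $\HR$. If
$\dim R/P=d$, none of them contains $\fb$, and so $f\HR\subseteq P\HR$. If
$\dim R/P<d$, none of them contains $f$, and so $\fb\HR\subseteq P\HR$. In both
cases the image of $fv$ lies in $(I+P)\HR$. An element $u\in R$ congruent to $fv$
modulo $I\HR$ thus lies in $I+P$ for every $P$, but not in $I$. By Theorem
\ref{known} (1), this contradicts $I^*=I$.
\end{proof}

\begin{rem}
Let $R$ be a non--equidimensional local ring which is a homomorphic image of a
Cohen--Macaulay ring, with a tightly closed ideal $I$ generated by a system of
parameters. Then $\dim R\ge3$ by Theorem \ref{positive}, and so the embedding
dimension is at least $5$ by Proposition \ref{codim}. The length of $R/I$ is at
least $3$ by Theorem \ref{artin}. The ring of Theorem \ref{example} attains all
three bounds.
\end{rem}

\section{Parameters in high powers of the maximal ideal}

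One might still hope that, in a fixed non--equidimensional ring, a system of
parameters in a sufficiently high power of the maximal ideal cannot generate a
tightly closed ideal. By \cite[Theorem 3.2]{Si} this is true when the components
of largest dimension meet the others only in the closed point. It can fail when
they meet along a curve.

\begin{thm}\label{deep}
Let $K$ be infinite. There is a complete reduced local ring $(R,m)$ with
coefficient field $K$ and with two minimal primes, of dimensions $10$ and $3$,
such that every power of $m$ contains a tightly closed ideal generated by a
system of parameters.
\end{thm}

\begin{proof}
Take $n$ and $W\subseteq H_n$ as in Lemma \ref{forms}, with $c=9$. Choose nine
forms $v_{ij}\in H_n$, $1\le i,j\le3$, whose classes are a basis of $H_n/W$, and
such that
$$
v_{i1}W+v_{i2}W+v_{i3}W=H_{2n}\quad\text{for } i=1,2,3.
$$
This is possible because $K$ is infinite, and each of these four conditions
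defines a Zariski open subset of $H_n^{\oplus 9}$, which is nonempty by the
lemma.

Let $B=K[[H_n]][[z]]$, with ideals $M=H_nB$ and $P=WB$. Then $B/M=K[[z]]$, and
for each $i$ we have
\begin{equation}\label{square}
(v_{i1},v_{i2},v_{i3})P=(v_{i1},v_{i2},v_{i3})M=M^2.
\end{equation}
In particular $M^2\subseteq P$, and $C=B/P$ is a free $K[[z]]$--module with basis
$1$ and the $v_{ij}$. Map the power series ring $A=K[[X_{11},\dots,X_{33},z]]$
onto $C$ by $X_{ij}\mapsto v_{ij}$ and $z\mapsto z$, and set $R=A\times_CB$. This
is a complete reduced local ring with two minimal primes, and the quotients by
these are the weakly F--regular rings $A$ and $B$, of dimensions $10$ and $3$.

\medskip

Fix $N\ge1$, and consider the following elements of $B$:
$$
h_1=z^N,\qquad h_2=z^N+s^{nN},\qquad h_3=z^N+t^{nN}.
$$
Since $v_{ij}h_i\equiv v_{ij}z^N$ modulo $M^2$, the ten pairs
$$
(X_{ij}z^N+X_{ij}^{N+1},\ v_{ij}h_i),\qquad (z^{2N},\ z^{2N})
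$$
belong to $R$. Let $I_N$ be the ideal which they generate. Let $J'\subseteq B$ be
generated by the nine elements $v_{ij}h_i$, and set $J=I_NB=J'+z^{2N}B$. From
(\ref{square}) we get
\begin{equation}\label{first}
MJ'=PJ'=(h_1,h_2,h_3)M^2.
\end{equation}
Thus the radical of $J$ contains $z$, $s^n$ and $t^n$, and is the maximal ideal
of $B$. The radical of $I_NA$ contains $z$, and hence all the $X_{ij}$. So the ten
pairs are a system of parameters of $R$. They lie in $m^N(A\times B)\cap R$, and
$A\times B$ is a finite $R$--module. By the Artin--Rees lemma, any given power of
$m$ contains $I_N$ for large $N$.

\medskip

We claim that $J\cap P=JP$. First note that, by (\ref{first}),
$$
z^{2N}v_{ij}=z^Nv_{ij}h_i-h_1v_{ij}(h_i-z^N)\in J'+h_1M^2=J'.
$$
Since $M$ is generated by $P$ and the $v_{ij}$, this gives
\begin{equation}\label{second}
z^{2N}M\subseteq J'+JP.
\end{equation}
Let $b\in J\cap P$, and write $b=b'+z^{2N}b''$ with $b'\in J'$. Both $b$ and $b'$
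lie in the prime ideal $M$, so $b''\in M$. By (\ref{second}), after changing $b$
by an element of $JP$, we may assume that $b\in J'$. Since $B=K[[z]]+M$, a
further such change, using (\ref{first}), allows us to assume that
$$
b=\sum_{i,j}a_{ij}v_{ij}h_i\quad\text{with } a_{ij}\in K[[z]].
$$
As $b$ is still in $P$, its image $\sum a_{ij}z^Nv_{ij}$ in $C$ is zero. Hence
every $a_{ij}$ is zero, and the claim follows.

\medskip

Finally, let $u\in I_N^*$. Since $A$ is regular, the first coordinate of $u$ lies
in $I_NA$. Subtracting an element of $I_N$, we may assume that $u=(0,b)$, and
then $b\in P$. Since $B$ is weakly F--regular, we also have $b\in J$. By the
claim $b\in JP$, and so $u\in I_N\cdot(0\times P)\subseteq I_N$. Thus $I_N$ is
tightly closed.
\end{proof}

\begin{rem}
We do not claim that the dimension in Theorem \ref{deep} is the least possible.
We also do not know whether a complete local ring must be equidimensional if it
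has one ideal $I$ generated by a system of parameters for which all the Frobenius
powers $I^{[q]}$ are tightly closed.
\end{rem}

\begin{thebibliography}{MQS}

\bibitem[BH]{BH} W.~Bruns and J.~Herzog, {\it Cohen--Macaulay rings}, revised
edition, Cambridge Stud. Adv. Math. {\bf 39}, Cambridge Univ. Press, 1998.

\bibitem[CL]{CL} P.~Charters and S.~Loepp, {\it Semilocal generic formal fibers},
J. Algebra {\bf 278} (2004), 370--382.

\bibitem[CE]{CE} C.~Ciuperc\u{a} and F.~Enescu, {\it An inequality involving tight
closure and parameter ideals}, arXiv:math/0306349.

\bibitem[GS]{GS} S.~Goto and H.~Sakurai, {\it The equality $I^2=QI$ in Buchsbaum
rings}, Rend. Sem. Mat. Univ. Padova {\bf 110} (2003), 25--56.

\bibitem[Ho1]{Hocon} M.~Hochster, {\it Contracted ideals from integral extensions
of regular rings}, Nagoya Math. J. {\bf 51} (1973), 25--43.

\bibitem[Ho2]{Ho} M.~Hochster, {\it Tight closure in equal characteristic, big
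Cohen--Macaulay algebras, and solid closure}, Contemp. Math. {\bf 159} (1994),
173--196.

\bibitem[HH1]{HHjams} M.~Hochster and C.~Huneke, {\it Tight closure, invariant
theory, and the Brian\c{c}on--Skoda theorem}, J. Amer. Math. Soc. {\bf 3} (1990),
31--116.

\bibitem[HH2]{HHbasec} M.~Hochster and C.~Huneke, {\it F--regularity, test
elements, and smooth base change}, Trans. Amer. Math. Soc. {\bf 346} (1994),
1--62.

\bibitem[Ka]{Ka} T.~Kawasaki, {\it On arithmetic Macaulayfication of Noetherian
rings}, Trans. Amer. Math. Soc. {\bf 354} (2002), 123--149.

\bibitem[LR]{LR} S.~Loepp and C.~Rotthaus, {\it Some results on tight closure and
completion}, J. Algebra {\bf 246} (2001), 859--880.

\bibitem[MQS]{MQS} L.~Ma, P.~H.~Quy and I.~Smirnov, {\it Colength, multiplicity,
and ideal closure operations}, arXiv:1907.00951.

\bibitem[PTW]{PTW} V.~Pandey, Y.~Tarasova and U.~Walther, {\it On the natural
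nullcones of the symplectic and general linear groups}, arXiv:2310.01816.

\bibitem[Si]{Si} A.~K.~Singh, {\it Tight closure in non--equidimensional rings},
arXiv:math/0209236.

\bibitem[SS]{SS} J.~R.~Strooker and J.~St\"uckrad, {\it Monomial conjecture and
complete intersections}, Manuscripta Math. {\bf 79} (1993), 153--159.

\bibitem[Wi]{Wi} H.~Wiebe, {\it \"Uber homologische Invarianten lokaler Ringe},
Math. Ann. {\bf 179} (1969), 257--274.

\end{thebibliography}

\end{document}
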